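\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\def\cH{{\mathcal H}}
\def\cL{{\mathcal L}}
\def\cN{{\mathcal N}}
\def\cV{{\mathcal V}}
\def\F{{\mathbb F}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\eps{\varepsilon}
\def\Hm{\cH_a(m)}
\def\ord{\operatorname{ord}}
\def\mand{\qquad\mbox{and}\qquad}

\begin{document}

\title{On the Number of Vertices of the Convex Hull of a Modular Hyperbola}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $v_a(m)$ be the number of vertices of the convex hull of the set of
solutions of $xy\equiv a\pmod m$ with $1\le x,y\le m-1$. We prove that
$$
v_a(m)\le m^{15/49+o(1)}
$$
for all moduli $m$ and all $a$ coprime to $m$. Konyagin and Shparlinski
obtained the exponent $1/2$ in general and $5/12$ for almost squarefree $m$.
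We also show that, for every $m$, the mean value of $v_a(m)$ over $a$ is
$m^{o(1)}$.
\end{abstract}

\section{Introduction}

Let $m\ge2$ and $a$ be coprime integers. We study the number $v_a(m)$ of
vertices of the convex hull of the modular hyperbola
$$
\Hm=\{(x,y)\in\Z^2\ :\ xy\equiv a\pmod m,\ 1\le x,y\le m-1\}.
$$
An account of this and of other geometric questions about $\Hm$ can be found
in the survey~\cite{Shp}.

Khan, Shparlinski and Yankov~\cite{KSY} proved that
$$
2(\tau(m-1)-1)\le v_1(m)\le m^{3/4+o(1)},
$$
where $\tau$ is the divisor function. Their computations suggest that the
true size is $m^{o(1)}$. Ford, Khan and Shparlinski~\cite{FKS} lowered the
exponent $3/4$ to $7/12$ with the help of the theorem of
Andrews~\cite{And} on lattice polygons. The strongest bounds known to us that
hold for individual $a$ and $m$ are due to Konyagin and
Shparlinski~\cite{KS}:
\begin{equation}
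\label{eq:KS}
v_a(m)\le m^{1/2+o(1)}\mand v_a(m)\le \frac{m}{m^*}\,m^{5/12+o(1)},
\end{equation}
where $m^*$ is the largest squarefree divisor of $m$.

Our main result improves both bounds in~\eqref{eq:KS} and does not depend on
the factorisation of $m$. For comparison, $15/49=0.3061\ldots$ and
$5/12=0.4166\ldots$\,.

\begin{thm}
\label{thm:Main}
As $m\to\infty$, the bound
$$
v_a(m)\le m^{15/49+o(1)}
$$
holds uniformly in $a$ with $\gcd(a,m)=1$.
\end{thm}

A finite set is \emph{in convex position} if each of its points is a vertex
of its convex hull. On the way to Theorem~\ref{thm:Main} we estimate the size
of such subsets of $\Hm$ in an arbitrarily placed box. Here the theorem of
Andrews gives $O((UV)^{1/3})$.

\begin{thm}
\label{thm:Box}
Let $\gcd(a,m)=1$, $1\le U,V\le m$ and $UV\ge m$. A subset of $\Hm$ in convex
position which lies in a translate of $[0,U]\times[0,V]$ has at most
$$
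(UV)^{3/8}m^{-1/4+o(1)}
$$
elements, uniformly in $a$, $U$, $V$ and the translate.
\end{thm}

We are not able to prove that $v_a(m)\le m^{o(1)}$ for every $a$. However,
this bound holds on average over $a$, a setting proposed in~\cite{KS}.

\begin{thm}
\label{thm:Aver}
As $m\to\infty$,
$$
\sum_{\substack{1\le a<m\\ \gcd(a,m)=1}}v_a(m)=m^{1+o(1)}.
$$
In particular, $v_a(m)\le m^{o(1)}$ for all but $o(\varphi(m))$ reduced
residues $a$.
\end{thm}

From~\cite{KS} we take the reduction to boxes of area $m^{3/2+o(1)}$ and the
plan of placing the vertices of a short arc on an algebraic curve. That paper
uses conics. We use curves of large degree, following the determinant method
of Bombieri and Pila~\cite{BP} in the approximate form of
Heath-Brown~\cite{HB2}; see also Reuss~\cite{Reu} for determinant equations.
The modulus enters through the powers of $(xy-a)/m$, as in the method of
Coppersmith~\cite{Cop}.

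The main difficulty is to count points on the auxiliary curves without losing
a power of $m$. For this we enlarge each arc until the equation of its curve
ceases to be small. We then show that the number of points on the curve is
essentially at most the factor by which the arc has grown. This step combines
the $p$-adic determinant method~\cite{HB1} with a filtration by order of
vanishing along the curve, a device familiar from the work of Corvaja and
Zannier~\cite{CZ}. One family of quartic curves needs a separate argument.

As usual, $X\ll Y$ means $X=O(Y)$, and $X\asymp Y$ means $X\ll Y\ll X$.
Implied constants may depend on a fixed $\eps>0$ and on the degrees of the
polynomials involved, except that those in $O(d)$ and $O(d^2)$ are absolute.
We assume throughout that $m$ is large and $0<a<m$. By the \emph{divisor
bound} we mean that a nonzero integer of size $m^{O(1)}$ has $m^{o(1)}$
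divisors.

\section{Distribution of Points Near the Corners}
\label{sec:Corner}

For integers $1\le U,V<m$, let $J_a(U,V)$ be the number of points of $\Hm$ in
$[1,U]\times[1,V]$. We quote two known estimates. The first follows from the
Weil bound for Kloosterman sums; see~\cite[Section~3.1]{Shp}.

\begin{lem}
\label{lem:Weil}
Uniformly in $U$, $V$ and $a$ with $\gcd(a,m)=1$,
$$
J_a(U,V)=\frac{\varphi(m)}{m^2}UV+O\left(m^{1/2+o(1)}\right).
$$
\end{lem}

For the second, see Cochrane and Shi~\cite{CS} or~\cite[Section~2.1]{Shp}.

\begin{lem}
\label{lem:Fourth}
For $1\le U\le m$, summing over the nonprincipal characters modulo $m$, we
have
$$
\sum_{\chi\ne\chi_0}\Bigl|\sum_{1\le x\le U}\chi(x)\Bigr|^4\le m^{1+o(1)}U^2 .
$$
\end{lem}

Each of the reflections $x\mapsto m-x$ and $y\mapsto m-y$ takes $\Hm$ to
$\cH_{-a}(m)$. So in Theorems~\ref{thm:Main} and~\ref{thm:Aver} it suffices to
count the vertices with $x,y\le m/2$. These lie in $O(\log^2m)$ \emph{dyadic
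boxes}
\begin{equation}
\label{eq:Dyadic}
(U,2U]\times(V,2V],\qquad U,V\in\{1/2,1,2,4,\ldots\},\quad U,V<m/2 .
\end{equation}
In such a box the product $xy$ takes $O(UV/m+1)$ values on $\Hm$. Hence the
box contains at most
\begin{equation}
\label{eq:Triv}
(UV/m+1)m^{o(1)}
\end{equation}
points of $\Hm$. The next observation is from~\cite{KS}.

\begin{lem}
\label{lem:Corner}
Suppose that $UV\ge m$ and that the box~\eqref{eq:Dyadic} contains a vertex
$(x,y)$ of the convex hull of $\Hm$ with $x,y\le m/2$. Then
$J_a(U,V)J_{-a}(U,V)=0$. In particular, $UV\le m^{3/2+o(1)}$.
\end{lem}

\begin{proof}
Otherwise the box $[1,U]\times[1,V]$ and its three reflections all meet $\Hm$.
Then each of the four open quadrants centred at $(x,y)$ meets $\Hm$, so
$(x,y)$ is an interior point of the hull. The last assertion follows from
Lemma~\ref{lem:Weil}.
\end{proof}

\section{Lattices of Polynomials}
\label{sec:Lattice}

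Fix $0<\eps\le10^{-4}$. Let $1\le U,V\le m$ and $N=UV\ge m$. Let
$\cV\subseteq\Hm$ be a set of at least three points in convex position. We
treat two settings at once. Each comes with a polygon $\Pi$ of area $A$ and
with numbers $W$ and $B$.

\begin{itemize}
\item[(I)] The set $\cV$ lies in a translate of $[0,U]\times[0,V]$, and
$$
\Pi=[0,1]^2,\qquad A=1,\qquad W=4/3,\qquad B=N^{3/8}m^{-1/4}.
$$
\item[(II)] The set $\cV$ lies in $(U,2U]\times(V,2V]$, the polygon
$$
\Pi=\{(i,j)\in\R^2\ :\ i,j\ge0,\ 3i-j\le6,\ 3j-i\le 6\}
$$
has vertices $(0,0)$, $(2,0)$, $(3,3)$, $(0,2)$, and
$$
A=6,\qquad W=98/5,\qquad B=N^{20/49}m^{-15/49}.
$$
\end{itemize}
In both settings $1\le B\le m^{25/49}$. We put
$$
\delta_0=B^{-1}m^{-\eps}.
$$

Lengths and angles are measured in the coordinates $(x/U,y/V)$. List the
points of $\cV$ counterclockwise. For $P\in\cV$ let $e_P$ be the unit vector
along the edge leaving $P$. Let $(s,t)$ be orthonormal coordinates with origin
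$P$ and with the $s$-axis along $e_P$. For $0<\delta\le1$ we define the
rectangle
$$
\Lambda_P(\delta)=\{|s|\le\delta,\ |t|\le\delta^2\}.
$$
Let $\theta(P)$ be the length of the boundary from the first point to $P$,
plus the angle through which the edge direction has turned on reaching $e_P$.
Then $0\le\theta(P)\le4+2\pi$, and
\begin{equation}
\label{eq:Arc}
P'\in\cV,\quad|\theta(P')-\theta(P)|\le\delta\quad\Longrightarrow\quad
P'\in\Lambda_P(\delta).
\end{equation}
Indeed, the path between $P$ and $P'$ has length at most $\delta$, and its
edges make angles at most $\delta$ with $e_P$.

Given $P$, write a real polynomial $F(x,y)$ as $\sum f_{ij}s^it^j$ and put
$$
\|F\|_\delta=\Bigl(\sum f_{ij}^2\,\delta^{2(i+2j)}\Bigr)^{1/2},\qquad
\ord F=\min\{i+2j\ :\ f_{ij}\ne0\}.
$$
By rescaling and compactness, polynomials of bounded degree satisfy
\begin{equation}
\label{eq:Norm}
\|F\|_\delta\asymp\max_{\Lambda_P(\delta)}|F|\mand
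\|F_1F_2\|_\delta\asymp\|F_1\|_\delta\|F_2\|_\delta .
\end{equation}

Now let
$$
\ell=\frac{xy-a}{m}\mand R=\Z[x,y,\ell]\subseteq\Q[x,y].
$$
Elements of $R$ take integer values on $\Hm$. Since $xy=m\ell+a$, the ring $R$
has the $\Z$-basis
$$
M_{ij}=x^{i-k}y^{j-k}\ell^k,\qquad k=\min\{i,j\},\quad i,j\ge0,
$$
and $R\cong\Z[X,Y,Z]/(XY-a-mZ)$. We call an element \emph{primitive} if it
does not lie in $pR$ for any prime $p$. As $\gcd(a,m)=1$, the polynomial
$XY-a-mZ$ is irreducible over every $\F_p$. Thus $R/pR$ is a domain and the
Gauss lemma holds in $R$: products of primitive elements are primitive. In
particular, if a primitive $G\in R$ divides $F\in R$ in $\Q[x,y]$, then it
does so in $R$.

Let $\cN(F)$ be the Newton polygon of $F$ with respect to the monomials
$x^iy^j$. For an integer $d\ge1$, put
$$
\cL_d=\{F\in R\ :\ \cN(F)\subseteq d\Pi\}.
$$
The set $d\Pi$ is stable under $(i,j)\mapsto(i-1,j-1)$ for $i,j\ge1$. So
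$\cL_d$ is the lattice with basis $M_{ij}$, $(i,j)\in d\Pi$, and its rank is
$Ad^2+O(d)$. Let $D_d(\delta)$ be its covolume in the Euclidean norm
$\|\cdot\|_\delta$.

\begin{lem}
\label{lem:Covol}
For $P\in\cV$ and $\delta_0\le\delta\le1$,
$$
D_d(\delta)\ll(B\delta)^{Wd^3}m^{O(d^2)} .
$$
\end{lem}

\begin{proof}
Let $P=(x_0,y_0)$. A real unitriangular change of basis replaces the $M_{ij}$
by
$$
m^{-\min\{i,j\}}(x-x_0)^i(y-y_0)^j\quad\text{in (I)},\qquad
m^{-\min\{i,j\}}x^iy^j\quad\text{in (II)}.
$$
In both cases the norm $\|\cdot\|_1$ of this polynomial is
$O(U^iV^jm^{-\min\{i,j\}})$. The integrals of $i$, $j$ and $\min\{i,j\}$ over
$\Pi$ are $1/2$, $1/2$, $1/3$ in (I), and $8$, $8$, $6$ in (II). Since
$B^W=N^{1/2}m^{-1/3}$ in (I) and $B^W=N^8m^{-6}$ in (II), the Hadamard
inequality gives
\begin{equation}
\label{eq:D1}
D_d(1)\ll B^{Wd^3}m^{O(d^2)}.
\end{equation}

Let $E_k=\{F\in\cL_d\otimes\R\ :\ \ord F\ge k\}$. Choose a basis of
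$\cL_d\otimes\R$ which is orthonormal for $\|\cdot\|_1$ and contains a basis
of each $E_k$. We have $\|F\|_\delta\le\delta^{\ord F}\|F\|_1$, so the Hadamard
inequality gives
$$
D_d(\delta)\le\delta^SD_d(1),\qquad S=\sum_{k\ge1}\dim E_k .
$$
By~\eqref{eq:D1}, it remains to show that $S\ge Wd^3+O(d^2)$.

The inequality $\ord F\ge k$ amounts to $k^2/4+O(k)$ linear conditions. Hence
\begin{equation}
\label{eq:Ek}
\dim E_k\ge Ad^2-k^2/4+O(d),\qquad k\le5d .
\end{equation}
In (I), summing over $k\le2d$ completes the proof.

In (II), the polygon $\Pi$ has ten lattice points, while only nine pairs
$(i,j)$ satisfy $i+2j\le4$. So there is a nonzero $C\in\cL_1\otimes\R$ with
$\ord C\ge5$. For $24d/5<k\le5d$, put $j=5k-24d$. Then $E_k$ contains $C^jF$
whenever $\cN(F)\subseteq(d-j)\Pi$ and $\ord F\ge k-5j$. As $d-j=5(5d-k)$ and
$k-5j=24(5d-k)$, we obtain
$$
\dim E_k\ge6(d-j)^2-(k-5j)^2/4+O(d)=6(5d-k)^2+O(d).
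$$
Using~\eqref{eq:Ek} for the smaller $k$, and noting that
$$
\int_0^{24/5}(6-r^2/4)\,dr+\int_{24/5}^56(5-r)^2\,dr=\frac{98}5,
$$
we get the required bound for $S$.
\end{proof}

\begin{lem}
\label{lem:Aux}
For each $P\in\cV$ there are a number $\delta_P\in[\delta_0,1]$ and a
primitive $G_P\in R$, irreducible in $\Q[x,y]$, of degree $O(1)$ and with
coefficients of size $m^{O(1)}$, such that
$$
\max_{\Lambda_P(\delta_P)}|G_P|\le\frac12\mand\|G_P\|_{\delta_P}\gg1 .
$$
In particular, $G_P$ vanishes on $\cV\cap\Lambda_P(\delta_P)$.
\end{lem}

\begin{proof}
For a large $d$ depending only on $\eps$, Lemma~\ref{lem:Covol} gives
$D_d(\delta_0)\ll m^{-1}$. By the Minkowski theorem there is a nonzero
$F\in\cL_d$ with $\|F\|_{\delta_0}=o(1)$. It is nonconstant, because
$R\cap\Q=\Z$. Write $F$ as an integer times a product of primitive irreducible
polynomials. By~\eqref{eq:Norm}, one of these, say $G$, satisfies $|G|\le1/2$
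on $\Lambda_P(\delta_0)$. This also bounds its coefficients by $m^{O(1)}$.

Let $\delta_P$ be the largest $\delta\le1$ for which $|G|\le1/2$ on
$\Lambda_P(\delta)$. If $\delta_P<1$, then the maximum equals $1/2$
and~\eqref{eq:Norm} applies. Suppose that $\delta_P=1$, and take a monomial
$x^iy^j$ of $G$ of maximal total degree. Its coefficient is a nonzero integer
multiple of $m^{-\min\{i,j\}}$. Therefore
$\|G\|_1\gg U^iV^jm^{-\min\{i,j\}}\ge1$.
\end{proof}

\section{Points on the Auxiliary Curves}

Let $G=G_P$. Since $G$ is irreducible and $G(P)=0$, it is divisible by neither
$x$ nor $y$. We measure its size by
$$
b(G)=\deg_xG+\deg_yG\quad\text{in (I)},\qquad b(G)=h_1+h_2\quad\text{in (II)},
$$
where $h_1$ and $h_2$ are the maxima of $3i-j$ and $3j-i$ on $\cN(G)$. Let
$\cL_d^{(j)}=\cL_d\cap G^jR$, and let $n_j$ be the rank of
$\cL_d^{(j)}/\cL_d^{(j+1)}$. By the Gauss lemma these quotients are torsion
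free.

\begin{lem}
\label{lem:Filt}
The numbers $n_j$ depend only on $d$ and $\cN(G)$, and
$$
\liminf_{d\to\infty}\frac1{d^3}\sum_{j\ge0}\frac{n_j(n_j-1)}2\ge\frac{A\,b(G)}3 .
$$
\end{lem}

\begin{proof}
Newton polygons add under multiplication, and $\cN(G)$ meets both axes. So the
rank of $\cL_d^{(j)}$ is the number of $z\in\Z^2$ with
$z+j\cN(G)\subseteq d\Pi$. This number is $d^2f(j/d)+O(d)$, where $f(r)$ is
the area of
$$
\{z\in\R^2\ :\ z+r\cN(G)\subseteq\Pi\}.
$$
Let $r^*$ be the largest $r$ for which this set is nonempty. Then $f(r^*)=0$.
The sets are parallel sections of a convex body, so $\sqrt f$ is continuous
and concave on $[0,r^*]$ by the Brunn--Minkowski inequality.

For small $r$ we have $f(r)=(1-r\deg_xG)(1-r\deg_yG)$ in (I). In (II) we have
$$
f(r)=\frac{H_1^2+6H_1H_2+H_2^2}{48},\qquad H_i=6-rh_i .
$$
Thus $f(0)=A$ and $f'(0)=-b$, where $b=b(G)$. By concavity, all difference
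quotients of $\sqrt f$ on $[0,r^*]$ are at most $-b/(2\sqrt A)$.

Take a partition $0=r_0<r_1<\ldots<r_q=r^*$ and put $f_i=f(r_i)$. The Cauchy
inequality on each range $r_{i-1}d\le j<r_id$ gives
\begin{align*}
\liminf_{d\to\infty}\frac1{d^3}\sum_jn_j^2
&\ge\sum_{i=1}^q\frac{(f_{i-1}-f_i)^2}{r_i-r_{i-1}}\\
&\ge\frac b{2\sqrt A}\sum_{i=1}^q\bigl(\sqrt{f_{i-1}}+\sqrt{f_i}\bigr)(f_{i-1}-f_i).
\end{align*}
As the partition is refined, the last expression tends to $2Ab/3$. Since
$\sum_jn_j=O(d^2)$, the lemma follows.
\end{proof}

\begin{lem}
\label{lem:Large}
Suppose that $b(G_P)\ge4$ in \textup{(I)}, or $b(G_P)\ge10$ in \textup{(II)}.
Then
$$
\#(\cV\cap\Lambda_P(\delta_P))\ll B\delta_Pm^{3\eps}.
$$
\end{lem}

\begin{proof}
Write $G=G_P$, $\delta=\delta_P$ and $K=B\delta m^{2\eps}$, so that
$m^\eps\le K\le m$. The hypothesis gives $Ab(G)/3\ge W$. There are only $O(1)$
possibilities for $\cN(G)$. Hence, by Lemma~\ref{lem:Filt}, for all $d$ large
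enough in terms of $\eps$ we have
\begin{equation}
\label{eq:T}
T=\sum_{j\ge0}\frac{n_j(n_j-1)}2\ge(W-\eps)d^3 .
\end{equation}

Let $p\nmid m$ be a prime with $K<p\le2K$, and fix a nonsingular point of the
curve $G=0$ over $\F_p$. We claim that only $O(1)$ points of
$\cV\cap\Lambda_P(\delta)$ reduce to it.

Choose a basis of $\cL_d$ adapted to the filtration $\cL_d^{(j)}$. Its
elements have the form $G^jF_{j,k}$ with $1\le k\le n_j$ and $F_{j,k}\in R$.
For each $j$, no nontrivial rational combination of the $F_{j,k}$ is divisible
by $G$. Suppose that our residue class contains more than $6d\deg G$ points.
Then, by the B\'ezout theorem, for each $j$ we can choose $n_j$ of them,
$P_{j,1},\ldots,P_{j,n_j}$, such that the integer
$$
\Delta_j=\det\bigl(F_{j,k}(P_{j,i})\bigr)_{i,k=1}^{n_j}
$$
is nonzero.

We bound these determinants from below as in~\cite{HB1}. Say
$\partial G/\partial y$ is nonzero modulo $p$ on the class, and let $x_1$ be
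the abscissa of one of its points. By the Hensel lemma, on the zeros of $G$ in
this class $y$ is a power series in $x-x_1\in p\Z_p$ with coefficients in
$\Z_p$. The same is then true of each $F_{j,k}$. In the expansion of
$\Delta_j$, only terms with distinct powers of $x-x_1$ survive. So
$p^{n_j(n_j-1)/2}$ divides $\Delta_j$, and $\prod_j|\Delta_j|\ge p^T$.

For an upper bound, order the basis by decreasing $j$ and apply the
Gram--Schmidt process for $\|\cdot\|_\delta$, without normalising. The
resulting vectors have the form $G^jF^*_{j,k}$. Modulo $G$, the polynomials
$F^*_{j,k}$ arise from the $F_{j,k}$ with the same $j$ by a unitriangular
transformation. As $G$ vanishes at the chosen points, we may replace $F_{j,k}$
by $F^*_{j,k}$ in $\Delta_j$. Now~\eqref{eq:Norm} and the bound
$\|G\|_\delta\gg1$ yield
$$
\prod_j|\Delta_j|\ll\prod_{j,k}\|F^*_{j,k}\|_\delta
\ll\prod_{j,k}\|G^jF^*_{j,k}\|_\delta=D_d(\delta).
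$$
Together with~\eqref{eq:T} and Lemma~\ref{lem:Covol}, this gives
$$
(B\delta)^{Wd^3}m^{(2W-1)\eps d^3}\le K^{(W-\eps)d^3}\le p^T
\ll(B\delta)^{Wd^3}m^{O(d^2)}.
$$
This is false if $d$ is fixed and large enough in terms of $\eps$. The claim
follows.

The curve has $O(p)$ points over $\F_p$. So $O(K)$ points of
$\cV\cap\Lambda_P(\delta)$ have nonsingular reduction modulo any given $p$ as
above. Over $\Q$ the curve has $O(1)$ singular points. At any other point of
$\cV$ on it, some partial derivative of $m^{\deg G}G\in\Z[x,y]$ is a nonzero
integer of size $m^{O(1)}$. This integer has $O(\log m)$ prime factors. Since
$K\ge m^\eps$, we can therefore fix $O(\log m)$ primes $p\nmid m$ in $(K,2K]$
such that each of these points has nonsingular reduction modulo at least one
of them. The total count is $O(K\log m)$.
\end{proof}

In setting (II) we call $P$ \emph{exceptional} if, possibly after
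interchanging $x$ and $y$,
\begin{equation}
\label{eq:Exc}
G_P=c_0\ell^2+(c_1\ell+c_2)x+c_3y+c_4\ell+c_5
\end{equation}
with integers $c_i$ such that $c_0c_3\ne0$ and $(c_1,c_2)\ne(0,0)$. In
setting (I) no point is called exceptional.

\begin{lem}
\label{lem:Small}
Suppose that $b(G_P)\le3$ in \textup{(I)}, or $b(G_P)\le9$ in \textup{(II)}.
If $P$ is not exceptional, then
$\#(\cV\cap\Lambda_P(\delta_P))\le m^{o(1)}$.
\end{lem}

\begin{proof}
Write $G=G_P$. A point of $\Hm$ is determined by either of its coordinates,
and a line contains at most two points of $\cV$.

Suppose first that $G$ has degree at most one in some variable, say $y$. If
the degree is zero, then $G=0$ is a line. Otherwise
$m^{\deg G}G=g_1(x)y+g_0(x)$ with $g_0,g_1\in\Z[x]$ coprime over $\Q$. If
$g_1$ is nonconstant, then at each integer zero of $G$ the number $g_1(x)$
divides the resultant of $g_0$ and $g_1$, and the divisor bound applies.

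If $g_1$ is constant, then the bound on $b(G)$ forces $\deg g_0\le2$. We may
assume that $\deg g_0=2$. The coefficient $c$ of $x^2$ in $G$ is then a nonzero
integer. At the midpoint of two zeros of $G$ in $\Lambda_P(\delta_P)$, with
abscissas $x$ and $x'$, we have $|c|(x-x')^2/4=|G|\le1/2$. Hence there are at
most two points.

Now suppose that $\deg_xG,\deg_yG\ge2$, so that we are in (II). Every monomial
$x^iy^j$ of $G$ has $2(i+j)\le h_1+h_2\le9$. A monomial with $i\ge2$ therefore
has $3i-j\ge4$. Thus $h_1\ge4$, and likewise $h_2\ge4$. By symmetry we may
assume that $h_2=4$ and $h_1\le5$. The only possible monomials are then
$1$, $x$, $y$, $xy$, $x^2y$ and $x^2y^2$, and the last one occurs. So $G$ has
the form~\eqref{eq:Exc} with $c_0\ne0$.

As $P$ is not exceptional, either $c_3=0$ or $c_1=c_2=0$. In the first case
$m^2G\in g+x\Z[x,y]$ for some integer $g$, and $g\ne0$ since $x\nmid G$. Hence
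$x\mid g$ at every integer zero of $G$, and the divisor bound applies. In the
second case we argue in the same way with $y$.
\end{proof}

\begin{lem}
\label{lem:Cover}
In both settings, the number of points of $\cV$ which are not exceptional is
$O(Bm^{3\eps})$.
\end{lem}

\begin{proof}
To each such point $P$ attach the interval
$I_P=[\theta(P)-\delta_P,\theta(P)+\delta_P]$. Recall that
$B\delta_P\ge m^{-\eps}$. By~\eqref{eq:Arc} and Lemmas~\ref{lem:Large}
and~\ref{lem:Small}, there are $O(B\delta_Pm^{3\eps})$ points $P'\in\cV$ with
$\theta(P')\in I_P$. Take a minimal subfamily of these intervals with the same
union. It covers no real number more than twice, so its total length is
$O(1)$. Summing over this subfamily gives the result.
\end{proof}

\section{Proof of Theorem~\ref{thm:Box}}

There are no exceptional points in setting (I). So Lemma~\ref{lem:Cover} gives
$$
\#\cV\ll(UV)^{3/8}m^{-1/4+3\eps},
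$$
and $\eps$ may be taken arbitrarily small. \qed

\section{Proof of Theorem~\ref{thm:Main}}

Let $\cV$ be the set of vertices with $x,y\le m/2$ in one dyadic
box~\eqref{eq:Dyadic}, and write $N=UV=m^{1+\lambda}$. If $\lambda\le0.48$,
then~\eqref{eq:Triv} and Theorem~\ref{thm:Box} give
$\#\cV\le m^{0.305+o(1)}$, which suffices. By Lemma~\ref{lem:Corner} we may
therefore assume that
$$
0.48\le\lambda\le1/2+o(1)\le0.51 .
$$
We work in setting (II), where
$$
B=m^{5(1+4\lambda)/49}\le m^{15/49+o(1)}.
$$
By Lemma~\ref{lem:Cover}, and since $3/10<15/49$, it is enough to show that
there are $O(m^{3/10})$ exceptional points. By symmetry we consider only those
for which~\eqref{eq:Exc} holds without interchanging $x$ and $y$.

Put
$$
\delta=\delta_0=m^{-5(1+4\lambda)/49-\eps},\quad L=m^\lambda,\quad
\psi=\delta^{-3}L^{-2}=m^{(15-38\lambda)/49+3\eps}.
$$
In our ranges of $\lambda$ and $\eps$ we have
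\begin{equation}
\label{eq:Num1}
\delta\le\psi=o(1),\qquad\delta^{-2}\le N^{1/2},\qquad m\le\psi N\le m^{1.43},
\end{equation}
and
\begin{equation}
\label{eq:Num2}
\frac{\delta^{-13/2}}{LN}=m^{(64\lambda-33)/98+13\eps/2}=o(1).
\end{equation}

Let $P=(x_0,y_0)$ be exceptional, and let $G=G_P$. We use the coordinates
$$
u=\frac x{x_0}-1\mand z=\frac{xy}{x_0y_0}-1 .
$$
Let $(\mu,\nu)$ be the unit vector in the $(u,z)$-plane which corresponds to
the direction $e_P$ at $P$. Near $P$ the change of variables from $(x/U,y/V)$
to $(u,z)$ and its inverse have bounded derivatives of the first two orders.
So, for a small absolute constant $\eta>0$, the points
$$
(u,z)=s'(\mu,\nu)+t'(-\nu,\mu),\qquad|s'|\le\eta\delta,\quad|t'|\le\eta\delta^2,
$$
lie in $\Lambda_P(\delta)$, where $|G|\le1/2$.

Put $L_0=x_0y_0/m\asymp L$ and
$$
\alpha=c_0L_0^2,\qquad\beta=c_1L_0x_0,\qquad\gamma=c_3y_0,\qquad
k=c_1\ell(P)+c_2 .
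$$
We have $\ell=\ell(P)+L_0z$ and $y=y_0(1+z)/(1+u)$. Hence $(1+u)G$ is a cubic
polynomial in $u$ and $z$. Up to terms of degree at least four, the Taylor
expansion of $G$ is
$$
(kx_0-\gamma)u+\kappa z+\Phi(u,z)+\gamma u^2(z-u),
$$
where $\kappa$ is real and
$$
\Phi(u,z)=\alpha z^2+(\beta-\gamma)uz+\gamma u^2 .
$$
The cubic $(1+u)G$ is bounded on the above rectangle. So its coefficient of
$s'^it'^j$ is $O(\delta^{-i-2j})$, and the same holds for the Taylor
coefficients of $G$ with $i+j\le3$. This gives
\begin{gather}
\kappa\ll\delta^{-2},\qquad(kx_0-\gamma)\mu+\kappa\nu\ll\delta^{-1},
\label{eq:Lin}\\
\alpha\ll\delta^{-4},\qquad\Phi(\mu,\nu)\ll\delta^{-2},
\label{eq:Quad}\\
2\alpha\nu+(\beta-\gamma)\mu\ll\delta^{-3},\qquad
(\beta-\gamma)\nu+2\gamma\mu\ll\delta^{-3},
\label{eq:Grad}\\
\gamma\mu^2(\nu-\mu)\ll\delta^{-3},
\label{eq:Cub}
\end{gather}
where~\eqref{eq:Grad} is the bound for the gradient of $\Phi$ at $(\mu,\nu)$.
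From~\eqref{eq:Grad} we get $\alpha\nu^2-\gamma\mu^2\ll\delta^{-3}$. As
$|\alpha|\gg L^2$, it follows from~\eqref{eq:Cub} that
\begin{equation}
\label{eq:Dir}
\nu^2(\nu-\mu)\ll\psi .
\end{equation}

\medskip
\noindent\emph{Points with $|\nu|\ge1/2$.}
Here~\eqref{eq:Dir} gives $\nu-\mu\ll\psi$, so $e_P$ makes an angle $O(\psi)$
with the horizontal. The line through $P$ along $e_P$ supports $\cV$. Hence
$y_0$ is within $O(\psi V)$ of the least or the greatest ordinate in $\cV$. All
these points therefore lie in two boxes of size $U\times O(\psi V)$. By
Theorem~\ref{thm:Box} and~\eqref{eq:Num1}, their number is at most
$(\psi N)^{3/8}m^{-1/4+o(1)}\ll m^{0.29}$.

\medskip
\noindent\emph{Points with $|\nu|<1/2$.}
Now $|\mu|\gg1$ and $|\nu-\mu|\gg1$. By~\eqref{eq:Cub} we have
$\gamma\ll\delta^{-3}$. Then~\eqref{eq:Grad} gives
$(\beta-\gamma)\nu\ll\delta^{-3}$ and
$\beta-\gamma\ll|\alpha\nu|+\delta^{-3}$. Using~\eqref{eq:Quad}, we find that
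$$
(\beta-\gamma)^2\ll\delta^{-7}+\delta^{-3}|\beta-\gamma|,
$$
so that $\beta\ll\delta^{-7/2}$. Consequently
$$
|c_1c_3|LN\ll|\beta\gamma|\ll\delta^{-13/2}.
$$
Since $c_3\ne0$, we conclude from~\eqref{eq:Num2} that $c_1=0$. Thus $\beta=0$
and $k=c_2\ne0$.

The first bound in~\eqref{eq:Grad} now gives $\alpha\nu\ll\delta^{-3}$, whence
$\nu\ll\psi$. As $\Phi(\mu,\nu)=\alpha\nu^2+\gamma\mu(\mu-\nu)$, we deduce
from~\eqref{eq:Quad} that $\gamma\ll\psi\delta^{-3}$. We also
use~\eqref{eq:Lin}. Writing $c=c_3$, we have found nonzero integers $k$ and $c$
with
\begin{equation}
\label{eq:Sector}
|c|V\ll\psi\delta^{-3}\mand kx_0-cy_0\ll\psi\delta^{-2}.
\end{equation}
The larger of $|k|x_0$ and $|c|y_0$ is at least $N^{1/2}\ge\delta^{-2}$. Hence
$|k|U\asymp|c|V\gg\delta^{-2}$, and
$$
\frac{y_0}{x_0}=\frac kc\,(1+O(\sigma)),\qquad\text{where}\quad
\sigma=\frac{\psi\delta^{-2}}{|c|V}\ll\psi .
$$

We now count the points belonging to a given pair $(k,c)$. Put $w=y/y_0-1$.
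The supporting line at $P$ is $u+w=(\nu/\mu)u$, so $u+w-(\nu/\mu)u$ does not
change sign on $\cV$. We split the points into two groups according to this
sign.

Let $P$ and $P'=(x,y)$ lie in the same group, say the nonnegative one. Evaluate
$u$ and $w$ at $P'$ and put $r=(u+w)/2\in(-1/2,1)$. We have $u-w\ll\sigma$ and
$r\ge-O(\psi(|r|+\sigma))$, so $r\ge-O(\psi\sigma)$. Therefore
$$
\frac{xy}{x_0y_0}-1=r(2+r)-\frac{(u-w)^2}4\ge-O(\psi\sigma).
$$
Interchanging $P$ and $P'$, we obtain $xy-x_0y_0\ll N\psi\sigma$. In the other
group the same argument applies with the inequalities reversed. So $xy$ takes
$O(L\psi\sigma+1)$ values in each group. By the divisor bound, at most
$(L\psi\sigma+1)m^{o(1)}$ points belong to $(k,c)$.

For each $c$ there are $O(|c|V/U)$ possible values of $k$.
By~\eqref{eq:Sector}, the number of points with $|\nu|<1/2$ is thus at most
\begin{align*}
m^{o(1)}\sum_{1\le c\ll\psi\delta^{-3}/V}\frac{cV}U
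&\left(\frac{L\psi^2\delta^{-2}}{cV}+1\right)
\le m^{o(1)}\left(\frac{L\psi^3\delta^{-5}}N+\frac{\psi^2\delta^{-6}}N\right)\\
&=m^{(3-2\lambda)/7+14\eps+o(1)}+m^{(11-5\lambda)/49+12\eps+o(1)}.
\end{align*}
For $\lambda\ge0.48$ and $\eps\le10^{-4}$ this is $O(m^{3/10})$, which
completes the proof. \qed

\section{Proof of Theorem~\ref{thm:Aver}}

The lower bound follows from $v_a(m)\ge1$. By~\eqref{eq:Triv}, the dyadic boxes
with $UV<m$ contribute at most $m^{1+o(1)}$ to the sum. Fix a dyadic box with
$UV\ge m$. We use the standard variance argument;
see~\cite[Section~3.2]{Shp} for its history.

Let $\varphi(m,U)$ be the number of positive integers up to $U$ which are
coprime to $m$. It is at least $1$, and it equals $U\varphi(m)/m+O(\tau(m))$.
Hence $\varphi(m,U)=Um^{o(1)}$, and the mean value of $J_a(U,V)$ over the
reduced residues is
$$
\overline J=\frac{\varphi(m,U)\varphi(m,V)}{\varphi(m)}=UVm^{-1+o(1)}.
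$$
By orthogonality, the Cauchy inequality and Lemma~\ref{lem:Fourth},
$$
\sum_a\bigl(J_a(U,V)-\overline J\,\bigr)^2
=\frac1{\varphi(m)}\sum_{\chi\ne\chi_0}
\Bigl|\sum_{x\le U}\chi(x)\sum_{y\le V}\chi(y)\Bigr|^2\le UVm^{o(1)}.
$$
So $J_a(U,V)=0$ for at most $m^{2+o(1)}/(UV)$ reduced residues $a$. By
Lemma~\ref{lem:Corner}, the same bound holds for the number of $a$ for which
our box contains a vertex with $x,y\le m/2$. By~\eqref{eq:Triv}, each such $a$
contributes at most $UVm^{-1+o(1)}$ vertices. The box therefore contributes at
most $m^{1+o(1)}$, and there are $O(\log^2m)$ boxes. \qed

\section{Comments}

Theorem~\ref{thm:Box} and Lemma~\ref{lem:Corner} alone give
$v_a(m)\le m^{5/16+o(1)}$. The improvement to $15/49$ comes from the polygon in
setting (II). Its shape reflects the sizes $m^{3/4}$, $m^{3/4}$ and $m^{1/2}$
of $x$, $y$ and $\ell$ when $U=V=m^{3/4}$.

The Weil bound enters only through Lemma~\ref{lem:Corner}. Suppose that, for
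some family of moduli and some $0\le\lambda\le1/2$, one knows that
$J_{\pm a}(U,V)>0$ whenever $UV\ge m^{1+\lambda+o(1)}$.
Then~\eqref{eq:Triv} and Theorem~\ref{thm:Box} give
$$
v_a(m)\le m^{\min\{\lambda,\,(1+3\lambda)/8\}+o(1)}.
$$
The case $\lambda=0$ would give $v_a(m)\le m^{o(1)}$ for every $a$. This bound
remains open, and we know of no admissible $\lambda<1/2$ for general $m$.

\end{document}
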